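\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Dense branching of Lane-Emden functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Halburd showed that the Lane-Emden equation of real index $n\ge0$ has an infinitely many-valued solution unless $n$ is $0$, $1$ or $5$. We prove that, outside these three cases, \emph{every} solution that is not a power of the radius is infinitely many-valued. This includes the regular polytrope. For $n>1$ each such solution is densely branched: continuation around curves that do not enclose the origin produces a dense set of initial data. We determine, for all $n>1$ and in every dimension, exactly when this happens.
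\end{abstract}

\section{Introduction}

Integrable differential equations can often be recognised from the way their solutions branch in the complex plane. Local information is not enough for this purpose. Large classes of equations have only algebraic movable singularities along curves of finite length \cite{FH}, yet the Riemann surfaces of their solutions can be very complicated.

Two global conditions have therefore been proposed. The {\em poly-Painlev\'e property} of Kruskal and Clarkson \cite{KC} forbids dense branching. The {\em algebro-Painlev\'e property}, in the form given by Halburd \cite{H}, requires each solution to take finitely many values at each point under continuation around closed curves that enclose no fixed singularity. The principal application in \cite{H} is to the case $d=3$ of the Lane-Emden equation
\begin{equation}
\label{LE}
	\frac{\dd^2\theta}{\dd\xi^2}+\frac{d-1}{\xi}\frac{\dd\theta}{\dd\xi}+\theta^n=0 .
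\end{equation}

\begin{theorem}[Halburd \cite{H}]
\label{halburd}
For $d=3$ and real $n\ge0$, equation (\ref{LE}) has the algebro-Painlev\'e property exactly when $n\in\{0,1,5\}$.
\end{theorem}

For the remaining indices this says that some solution is infinitely many-valued. It gives no information about a prescribed solution, such as the regular one with $\theta(0)=1$ and $\theta'(0)=0$, which describes a polytropic star \cite{Ch}. For first-order equations, Malmquist \cite{Ma} showed that a single transcendental solution with finitely many branches already forces integrability. We will prove a result of this kind for equation (\ref{LE}).

By a {\em solution} we mean a germ at a point $\xi_0\ne0$ with $\theta(\xi_0)\ne0$, together with a branch of $\log\theta$, which defines $\theta^n$. We continue it only along curves on which $\theta$ stays analytic and non-zero. A closed curve {\em encloses} the origin if it has non-zero winding number about it. Solutions of the form $C\xi^{-2/(n-1)}$ will be called {\em power solutions}.

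\begin{definition}
A solution is \underline{densely branched} if the pairs $(\theta(\xi_0),\theta'(\xi_0))$ obtained by continuing it around closed curves in $\C\setminus\{0\}$ that do not enclose the origin form a dense subset of $\C^2$.
\end{definition}

\begin{theorem}
\label{main}
Let $n>1$ be real and let $d\in\C$. Suppose that
\begin{equation}
\label{except}
	d\notin\left\{1,\ \frac{2(n+1)}{n-1},\ \frac{2(n+2)}{n+1}\right\}
	\quad\mbox{and}\quad
	(n,d)\notin\left\{\left(2,\tfrac{13}3\right),\,(2,16)\right\}.
\end{equation}
Then every solution of equation (\ref{LE}) other than a power solution is densely branched. If (\ref{except}) fails, then the equation has a first integral and no solution is densely branched.
\end{theorem}

When $d=3$, the only index $n>1$ excluded by (\ref{except}) is $n=5$. The theorem therefore applies to the polytropes of index $3/2$ and $3$ and, on replacing $\xi$ by $\ii\xi$, to the Thomas-Fermi function. A separate argument for $n<1$ covers the rest of the range of Theorem \ref{halburd}.

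\begin{theorem}
\label{second}
Let $d=3$ and let $n\ge0$ be real, with $n\notin\{0,1,5\}$. Then every solution of equation (\ref{LE}) other than a power solution takes infinitely many values, at each of a dense set of points, under continuation around closed curves that do not enclose the origin.
\end{theorem}

For $n=0,1,5$ the explicit general solutions in \cite{H} take at most two values, so Theorem \ref{second} is sharp.

The integrable cases excluded by (\ref{except}) are classical \cite{PZ}. The singularities of the regular solution closest to the origin were studied by Hunter \cite{Hu}. Guillot \cite{Gu} described the rational vector fields on surfaces that have one single-valued Zariski-dense solution. Equation (\ref{LE}) reduces to a planar system of Lotka-Volterra type, and the invariant algebraic curves of such systems were studied by Moulin Ollagnier \cite{MO}. We will prove directly what we need about these curves.

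The closest precedents for Theorem \ref{main} are the theorems of Khudai-Verenov and Ilyashenko on the density of the trajectories of {\em generic} polynomial vector fields (see \cite{IY}). There the singular points at infinity are hyperbolic, which forces a non-algebraic trajectory to accumulate on the whole line at infinity. For equation (\ref{LE}) with real $n>1$ these points are nodes, and a trajectory can run into them without approaching the rest of that line. Showing that no trajectory behaves only in this way is the main difficulty.

Section \ref{sec:normal} contains a normal form. In section \ref{sec:turning} we show that a solution with one sufficiently large turning point is dense among all such turning points. The limiting argument there is that of Shcherbakov and Nakai \cite{Na}, applied to derivatives as in \cite{BLL}. In section \ref{sec:exist} we show that every solution other than a power solution has such a turning point. We start from the subharmonicity of Fekete products, which goes back to Yamaguchi \cite{Ya} (see also \cite{Sl}), and add a stability estimate that holds even for sets of zero capacity. Section \ref{sec:small} treats $0<n<1$. Standard facts about subharmonic functions can be found in \cite{Ra}.

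\section{A normal form}
\label{sec:normal}

In sections \ref{sec:normal}--\ref{sec:exist} we assume that $n>1$. Put
\[
	r=\frac{2(d-1)}{n+3},\qquad \nu=\frac{d+2-(d-2)n}{n+3}.
\]
If $\nu=0$, that is $d=2(n+1)/(n-1)$, then $v=\xi^{2/(n-1)}\theta$, as a function of $\log\xi$, satisfies $v''-4(n-1)^{-2}v+v^n=0$. Otherwise the Boutroux-type substitution $\theta=\xi^{-r}u(z)$, $z=\xi^\nu/\nu$ gives
\begin{equation}
\label{normal}
	u''+u^n+\frac{\mu}{z^2}u=0,
	\qquad
	\mu=\frac{2(d-1)\{4-d-(d-2)n\}}{\{d+2-(d-2)n\}^2}.
\end{equation}
Here $\mu=0$ exactly when $d=1$ or $d=2(n+2)/(n+1)$. For $n=2$, the function $W=u+\mu/(2z^2)$ satisfies
\begin{equation}
\label{shift}
	W''+W^2=\tilde\mu z^{-4},\qquad \tilde\mu=\mu(\mu+12)/4,
\end{equation}
and $\mu=-12$ exactly when $d=13/3$ or $d=16$.

So whenever (\ref{except}) fails we obtain an autonomous equation with a conserved energy. At a fixed value of $\log\xi$, conservation of energy reads $\theta^{n+1}=P(\theta,\theta')$, where $P$ is a polynomial of degree two in $\theta'$. The set $|\theta|^{n+1}=|P(\theta,\theta')|$ is closed and is not all of $\C^2$. This proves the last assertion of Theorem \ref{main}.

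From now on we assume (\ref{except}), so that
\begin{equation}
\label{hyp}
	\mu\ne0,\qquad (n,\mu)\ne(2,-12).
\end{equation}
Let $t=\log z$, $\ell=\log u$, $p=zu'/u$ and $X=\e^{2t+(n-1)\ell}$. With a dot denoting $\dd/\dd t$, equation (\ref{normal}) becomes $\dot\ell=p$ together with
\begin{equation}
\label{plane}
	\dot X=X\{2+(n-1)p\},\qquad \dot p=p-p^2-\mu-X .
\end{equation}
We call the maximal connected solution curves in the space $\C^3$ of triples $(t,\ell,p)$ {\em leaves}. Each leaf projects onto a {\em trajectory} of (\ref{plane}) in $\C^*\times\C$, where $\C^*=\C\setminus\{0\}$. The coordinate $X$ is constant on a trajectory only when that trajectory is the equilibrium $p=-2/(n-1)$, $X=X_*:=p-p^2-\mu$. This case corresponds to the power solutions.

\begin{theorem}
\label{dense}
Under the conditions (\ref{hyp}), every leaf on which $X$ is not constant is dense in $\C^3$.
\end{theorem}

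Leaves are transverse to the planes $t=\mbox{constant}$, so a dense leaf meets each of these planes in a dense set. The variables $(t,\ell,p)$ are related to $(\log\xi,\log\theta,\xi\theta'/\theta)$ by an invertible affine map, and a closed curve in the $t$-plane gives a closed curve in the $\xi$-plane that does not enclose the origin. Hence Theorem \ref{dense} implies the rest of Theorem \ref{main}.

\section{Branching near turning points}
\label{sec:turning}

A {\em turning point} is a point at which $p=0$. At such a point put
\[
	\rho=\tfrac12(n-1)\ell,\qquad x=\e^{t+\rho},\qquad s=x-\mu/x,
\]
so that $x^2=X$. For large $|x|$, the leaves cross $p=0$ transversally and $(\log s,\rho)$ are coordinates on the set of turning points.

Fix such a turning point, and rescale the solution through it by $Z=\e^\rho z$, $U(Z)=\e^{-\ell}u(z)$. Then $U$ solves equation (\ref{normal}) with $U(x)=1$ and $U'(x)=0$. In terms of $\tau=Z-x$, this problem depends holomorphically on $1/x$ near $0$. Along any fixed path in the $\tau$-plane on which $U_0$ is analytic and non-zero we therefore have
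\begin{equation}
\label{approx}
	U(x+\tau)=U_0(\tau)+O(x^{-2}),
\end{equation}
where $U_0''+U_0^n=0$, $U_0(0)=1$ and $U_0'(0)=0$.

Let $\zeta=\e^{2\pi\ii/(n+1)}$. The function $U_0$ satisfies $(U_0')^2=2(1-U_0^{n+1})/(n+1)$. Let $U_0$ move along the real axis from $1$ to a small positive value, turn through the angle $\pm2\pi/(n+1)$ about $0$, and move out radially to $\zeta^{\pm1}$, where $U_0'=0$ again. Since $U_0$ is even about this point, it can then retrace its course with the opposite sign of $U_0'$. This defines paths $\Gamma_\pm$ in the $\tau$-plane, at the ends of which $\log U_0$ and $U_0'$ return to $0$. Shrinking the arc about $0$ gives, for $k=0,1,2$,
\[
	J_k^\pm:=\int_{\Gamma_\pm}U_0^k\,\dd\tau
	=\left(1-\zeta^{\pm(k+1)}\right)\sqrt{2(n+1)}\int_0^1\frac{U^k\,\dd U}{\sqrt{1-U^{n+1}}}.
\]
The end points of $\Gamma_\pm$ are $\omega_\pm=J_0^\pm$. Their ratio $\omega_+/\omega_-=-\zeta$ is not real. Moreover
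\begin{equation}
\label{Dk}
	D_k:=\omega_+J_k^--\omega_-J_k^+=\zeta(\zeta^k-1)\,\omega_-J_k^- .
\end{equation}
Thus $D_2\ne0$ if $n\ne2$, while $D_1\ne0$ if $n=2$.

By (\ref{approx}), continuation of $U$ along $\Gamma_\pm$ leads to a new turning point $Z_1=x+\omega_\pm+O(x^{-2})$. The energy
\[
	\mathcal E=\frac{(U')^2}2+\frac{U^{n+1}}{n+1}+\frac{\mu U^2}{2Z^2}
\]
satisfies $\mathcal E'=-\mu U^2Z^{-3}$. It changes by $O(x^{-3})$, and so $U(Z_1)=1+O(x^{-3})$. The new values of $x$ and $\e^\rho$ are obtained by multiplying $Z_1$ and $\e^\rho$ by $U(Z_1)^{(n-1)/2}$. We thus have two return maps
\[
	h_\pm(s,\rho)=(H_\pm(s),\rho+f_\pm(s)),\qquad H_\pm(s)=s+\omega_\pm+O(s^{-2}),
\]
where $H_\pm(s)-s$ and $f_\pm$ are holomorphic at infinity and $f_\pm(\infty)=0$. The branch of $\log s$ is carried along by continuity.

Equation (\ref{normal}) is Hamiltonian, with Hamiltonian $\mathcal E(z,u,u')$. The return maps therefore preserve the restriction of $\dd u'\wedge\dd u-\dd\mathcal E\wedge\dd z$ to $u'=0$. This restriction is
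\[
	-u^{n+1}z\left(1+\frac{\mu}{x^2}\right)\dd\ell\wedge\dd t
	=\frac{2}{n-1}\,\e^{\beta\rho}\,\dd s\wedge\dd\rho,
	\qquad \beta=\frac{n+3}{n-1}.
\]
Hence $h_\pm$ is determined by $H_\pm$ through the rule
\begin{equation}
\label{prolong}
	(s,\rho)\mapsto\left(H(s),\ \rho-\beta^{-1}\log H'(s)\right),
\end{equation}
which respects composition.

Next we show that the two maps do not commute. Along $\Gamma_+$ followed by $\Gamma_-$, the change in $\mathcal E$ is
\[
	-\mu x^{-3}\int U_0^2\,\dd\tau+3\mu x^{-4}\int\tau U_0^2\,\dd\tau+O(x^{-5}).
\]
Reversing the order of the two paths leaves the first integral unchanged and lowers the second by $D_2$. The two final energies therefore differ by $3\mu D_2x^{-4}+O(x^{-5})$. For $n=2$ we use equation (\ref{shift}) instead. Its energy $(W')^2/2+W^3/3-\tilde\mu WZ^{-4}$ has derivative $4\tilde\mu WZ^{-5}$, and $W=U_0+O(x^{-2})$. The same calculation gives the difference $-20\tilde\mu D_1x^{-6}+O(x^{-7})$. By (\ref{hyp}) and (\ref{Dk}), the two orders lead to different points for every $n>1$. So $h_+$ and $h_-$ do not commute, and by (\ref{prolong}) neither do $H_+$ and $H_-$.

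\begin{theorem}
\label{local}
There is an $R>0$ such that the closure of any leaf contains either all turning points with $|s|>R$ or none of them.
\end{theorem}

\noindent{\bf Proof.}
Let $F$ be the set of turning points in the closure of a leaf. For large $|s|$ it is invariant under $h_\pm$ and their inverses. The commutator $P_0=[H_+,H_-]$ has the form $s+\gamma_0s^{-m_0}+\cdots$, with $\gamma_0\ne0$ and $m_0\ge2$. Since
\[
	P_0\circ H_\pm(s)-H_\pm\circ P_0(s)=-m_0\gamma_0\omega_\pm s^{-m_0-1}+\cdots,
\]
the commutators $P_\pm=[P_0,H_\pm]$ have the form $s+\gamma_\pm s^{-m_0-1}+\cdots$, where $\gamma_+/\gamma_-=\omega_+/\omega_-$ is not real.

Let $g$ be one of $H_+$, $H_-$ or their inverses, and write $g(s)=s+\omega+O(s^{-2})$. Fix a branch of $\log s$ on a half-plane $\re(s/\omega)>R_1$. If $R_1$ is large, the iterates of $g$ satisfy $|g^j(s)|\ge\mbox{const}\cdot(|s|+j)$ there. So the Fatou coordinate
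\[
	\sigma(s)=\lim_{N\to\infty}\left(g^N(s)-N\omega\right)=s+O(s^{-1})
\]
exists and has $\sigma'=1+O(s^{-2})$. It is injective, and its image contains a half-plane $\Pi=\{\re(\sigma/\omega)>R_2\}$. Put $\varrho=\rho-\beta^{-1}\log\sigma'(s)$. In the coordinates $(\sigma,\varrho)$ all our maps still act by the rule (\ref{prolong}), and $g$ acts as $(\sigma,\varrho)\mapsto(\sigma+\omega,\varrho)$.

Let $P(s)=s+\gamma s^{-m}+\cdots$ be one of $P_0$, $P_\pm$. In the coordinate $\sigma$ it becomes
\[
	\tilde P(\sigma)=\sigma+\gamma\sigma^{-m}\left(1+O(\sigma^{-1})\right).
\]
At points within a bounded distance of $N\omega$, it therefore moves $\sigma$ by $\gamma(N\omega)^{-m}(1+O(1/N))$. By Cauchy's estimate it moves $\varrho$ by $O(N^{-m-1})$. Take a real number $a$ and put $M=\lfloor aN^m\rfloor$. Then
\[
	g^{-N}P^Mg^N(\sigma,\varrho)\to(\sigma+a\gamma\omega^{-m},\varrho)\qquad\mbox{as }N\to\infty,
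\]
provided that $\sigma$ and $\sigma+a\gamma\omega^{-m}$ lie in $\Pi$. Since $F$ is closed, it is invariant under these translations. The choices $P=P_\pm$ give two directions that are independent over $\mathbb R$. Hence the part of $F$ over $\Pi$ is a product $\Pi\times F_0$.

Applying $P_0$, we see that $F_0$ is invariant under translation by $\pm\beta^{-1}\log\tilde P_0'(\sigma)$ for all $\sigma$ in some open set. This holomorphic function of $\sigma$ is not constant. So $F_0$ is invariant under all small translations, and it is either empty or $\C$.

Consequently, for each of the four choices of $\omega$ and each branch of $\log s$, the set $F$ contains all or none of the turning points with $\re(s/\omega)>R_3$, where $R_3$ does not depend on $F$. These half-planes cover a region $|s|>R$, whose universal cover is connected. The theorem follows.
\hfill$\Box$

\vskip 3mm

An {\em invariant algebraic curve} of (\ref{plane}) is the zero set of an irreducible polynomial $f(X,p)$ that divides $\dot f$. If a non-constant trajectory satisfies a non-trivial polynomial equation, then its Zariski closure is such a curve.

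\begin{corollary}
\label{nocurve}
The only invariant algebraic curve of (\ref{plane}) is $X=0$.
\end{corollary}

\noindent{\bf Proof.}
Give $p$ weight $1$ and $X$ weight $2$. Differentiation along (\ref{plane}) raises weights by at most $1$, so $\dot f=(k_0+k_1p)f$ for some constants $k_0$ and $k_1$. The entire function $f(X,p)\e^{-k_0t-k_1\ell}$ is then constant on each leaf. By Theorem \ref{local} it is constant on the set of turning points with $|s|>R$. The leaves through these points fill an open set, so the function is constant on $\C^3$. Therefore $f$ has no zeros with $X\ne0$.
\hfill$\Box$

\section{The existence of large turning points}
\label{sec:exist}

We will prove that $|X|$ is unbounded on the turning points of every non-constant trajectory in $\C^*\times\C$. Suppose that it is bounded on those of some such trajectory, and let $K$ be the closure of that trajectory in $\C^*\times\C$. Then $K$ is a union of trajectories. By transversality, it contains no point $(X,0)$ with $|X|$ large. Our aim is to produce an algebraic curve, contradicting Corollary \ref{nocurve}.

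Write $K_X=\{p:(X,p)\in K\}$, $\kappa=1/(n-1)$ and $c=\ii\sqrt{2/(n+1)}$.

\begin{lemma}
\label{bounds}
On $K$ we have $|p|\le C(|X|^{-\kappa}+|X|^{1/2})$ for some constant $C$. For large $|x|$, the set $K_{x^2}$ is the union of two clusters $K^\pm(x)$, on which $p/x\to\pm c$ uniformly as $x\to\infty$. Each cluster has diameter $O(|x|^{-1-4\kappa})$.
\end{lemma}

\noindent{\bf Proof.}
In the variables $w=1/x$ and $q=p/x$, where $x^2=X$, the trajectories satisfy
\begin{equation}
\label{wq}
	w\frac{\dd q}{\dd w}=G(w,q):=\frac{2+(n+1)q^2+2\mu w^2}{(n-1)q+2w}.
\end{equation}
Regarded as an equation for $w(q)$, this has the solution $w\equiv0$, along which it is regular except at $q=\pm c$. Any other value of $q$ can be joined to $0$ by a path avoiding $\pm c$. Nearby trajectories therefore reach $q=0$ with $w$ small and non-zero. By compactness:
\begin{quote}
$(*)$\quad $|X|$ is bounded on the part of $K$ where $q$ lies in a given compact subset of $\C\setminus\{\pm c\}$.
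\end{quote}

Fix a small $\delta>0$ and put $Y=X/p^2=q^{-2}$. In the region $|1/p|\le\delta$, $|Y|\le\delta$ we have
\[
	\frac{\dd\log p}{\dd\log X}=-\kappa+O\left(|1/p|+|Y|\right).
\]
Start from a point of $K$ in this region and move $X$ radially outwards. Both $|1/p|$ and $|Y|$ grow at least exponentially in $\log|X|$. So the trajectory leaves the region, and the error term has a uniformly bounded integral. Hence $|p||X|^\kappa$ changes by a bounded factor. At the exit point, either $|p|=1/\delta$ and $|X|\le1/\delta$, or $|Y|=\delta$, in which case $|X|$ and $|p|$ are bounded by $(*)$. Thus $|p||X|^\kappa$ is bounded on the part of $K$ in the region. Outside the region, $|p|\le\max(\delta^{-1},\delta^{-1/2}|X|^{1/2})$. This proves the first assertion.

It follows that $q$ is bounded on $K$ for $|X|\ge1$. By $(*)$, given small discs $\Delta_\pm$ about $\pm c$, there is a small $w_0>0$ such that $q\in\Delta_+\cup\Delta_-$ at all points of $K$ with $|w|\le w_0$. A point of $K$ with $q\in\Delta_+$ can be followed along a ray out to $|w|=w_0$. It remains in $K$, so $q$ remains in $\Delta_+$.

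Now $G(0,c)=0$ and $G_q(0,c)=2+4\kappa>2$. Along the ray we therefore have $\dd|q-c|/\dd\log|w|\ge2|q-c|-O(|w|)$. Integrating inwards from $|w|=w_0$ gives $q-c=O(w)$ uniformly. Two such solutions over the same ray then satisfy
\[
	\frac{\dd(q_1-q_2)}{\dd\log|w|}=\{2+4\kappa+O(w)\}(q_1-q_2).
\]
So $q_1-q_2=O(|w|^{2+4\kappa})$. The same holds in $\Delta_-$, and multiplying by $x$ completes the proof.
\hfill$\Box$

\vskip 3mm

By Lemma \ref{bounds}, the projection $K\to\C^*$ is proper. It is open away from the equilibrium. Hence $K_X$ is compact and non-empty for every $X\in\C^*$.

\begin{lemma}
\label{subh}
Let $\psi$ be plurisubharmonic on $\C^*\times\C^k$. Then
\[
	\Psi(X)=\max\{\psi(X,p_1,\ldots,p_k):p_1,\ldots,p_k\in K_X\}
\]
is subharmonic, or identically $-\infty$, on $\C^*\setminus\{X_*\}$.
\end{lemma}

\noindent{\bf Proof.}
Upper semicontinuity follows from properness. Choose a maximising $k$-tuple over $X_0\ne X_*$. The coordinate $X$ is non-constant along the trajectory through each of its points. So for some $j\ge1$, all $k$ trajectories can be parametrised locally as $(X_0+\tau^j,p_i(\tau))$, with $p_i$ holomorphic. The function $\psi(X_0+\tau^j,p_1(\tau),\ldots,p_k(\tau))$ is subharmonic in $\tau$. It is at most $\Psi(X_0+\tau^j)$, with equality at $\tau=0$. This gives the sub-mean inequality at $X_0$.
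\hfill$\Box$

\vskip 3mm

These functions are bounded above near $X_*$ if $X_*\ne0$, and we extend them subharmonically across that point. For $A=(a_1,\ldots,a_k)$ write $V(A)=\prod_{i<j}(a_i-a_j)$, and let
\[
	F_k(X)=\max_{A\in K_X^k}\log|V(A)| .
\]
The subharmonic function $\tilde F_k=F_k+\binom k2\kappa\log|X|$ is bounded above near $X=0$ by Lemma \ref{bounds}. For large $|x|$, a pair of points in opposite clusters contributes at most $(1+2\kappa)\log|x|+O(1)$ to $\tilde F_k$. A pair in the same cluster contributes at most $-(1+2\kappa)\log|x|+O(1)$. If the clusters contain $k_+$ and $k_-$ of the $k$ points, then
\[
	k_+k_--\binom{k_+}2-\binom{k_-}2=\frac{k-(k_+-k_-)^2}2\le\frac k2 .
\]
So $\tilde F_k\le\frac14(1+2\kappa)k\log|X|+O(1)$ as $X\to\infty$. If $F_k\not\equiv-\infty$, it follows that
\begin{equation}
\label{mass}
	\frac1{2\pi}\int_{\C^*}\Delta F_k\le\frac{(1+2\kappa)k}4 .
\end{equation}
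Although $F_k$ is a sum of about $k^2/2$ terms, its Riesz mass is only of order $k$. To exploit this we need to know how the maximum responds to a perturbation.

\begin{lemma}
\label{stable}
Let $T\subset\C$ be a compact set with at least $k$ points, and let $B=(b_1,\ldots,b_k)$ maximise $|V|$ on $T^k$. Let $\phi$ be a polynomial of degree at most $D$ with $|\phi|\le M$ on $T$. Then, for all $m\ge1$ and $A\in T^k$,
\[
	\log|V(A)|+m\re\sum_i\phi(a_i)\le\log|V(B)|+m\re\sum_i\phi(b_i)+C(m^2+k\log k),
\]
where $C$ depends only on $D$ and $M$.
\end{lemma}

\noindent{\bf Proof.}
Write $\|\cdot\|_T$ and $\|\cdot\|_B$ for the maximum moduli on $T$ and $B$. Since $B$ is a maximiser, its Lagrange basis polynomials are bounded by $1$ on $T$. Hence $\|f\|_T\le k\|f\|_B$ for all polynomials $f$ of degree less than $k$.

Let $\mathcal L:\C^k\to\C^k$ be the linear map that sends the values of $\e^{m\phi}f$ on $B$ to its values on $A$, for each such $f$. Then
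\[
	|\det\mathcal L|=\frac{|V(A)|}{|V(B)|}\exp\Big(m\re\sum_i\{\phi(a_i)-\phi(b_i)\}\Big),
\]
and the Euclidean operator norm of $\mathcal L$ is at most $k^{3/2}\e^{2mM}$.

Let $g=\sum_{j\le N}(m\phi)^j/j!$. We can choose $N\le C_1m$, with $C_1$ depending only on $M$, so that $|g-\e^{m\phi}|\le\frac12|\e^{m\phi}|$ on $T$. If $\deg f<k-DN$, then $\deg(gf)<k$, and so
\[
	\|\e^{m\phi}f\|_T\le2\|gf\|_T\le2k\|gf\|_B\le3k\|\e^{m\phi}f\|_B .
\]
Thus $\mathcal L$ has norm at most $3k^{3/2}$ on a subspace of codimension at most $DN$. Hadamard's inequality, in an orthonormal basis adapted to this subspace, gives $|\det\mathcal L|\le(3k^{3/2})^k\e^{2mMDN}$. The lemma follows on taking logarithms.
\hfill$\Box$

\begin{lemma}
\label{measures}
There are probability measures $\lambda_X$ on $K_X$, defined for almost every $X$, such that each moment $M_j(X)=\int p^j\,\dd\lambda_X(p)$ agrees almost everywhere with a holomorphic function on $\C^*$.
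\end{lemma}

\noindent{\bf Proof.}
Suppose first that $F_k\not\equiv-\infty$ for every $k$. Then $F_k$ is finite almost everywhere. Choose a maximising $k$-tuple in $K_X$ measurably in $X$, and let $\lambda_{k,X}$ give mass $1/k$ to each of its points. For a polynomial $\phi(X,p)$ put
\[
	F_{k,m}^\phi(X)=\max_{A\in K_X^k}\Big\{\log|V(A)|+m\re\sum_i\phi(X,a_i)\Big\}.
\]
This is subharmonic by Lemma \ref{subh}. Take $m=\sqrt k$. Testing with the chosen $k$-tuple gives a lower bound for $F_{k,m}^\phi$, and Lemma \ref{stable} gives an upper bound. Together they show that
\begin{equation}
\label{quot}
	\frac{F_{k,m}^\phi-F_k}{km}=\re\int\phi\,\dd\lambda_{k,X}+o(1)\qquad\mbox{as }k\to\infty,
\end{equation}
for almost every $X$, with an error that is uniform on compact subsets of $\C^*$. The distributional Laplacian of the left side is at least $-\Delta F_k/(km)$. By (\ref{mass}), the total mass of this measure tends to zero.

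Integrating $\lambda_{k,X}$ against area measure in $X$ gives measures on $K$. A subsequence of them converges weakly. The limit projects to area measure, because the projection is proper, so it disintegrates into probability measures $\lambda_X$ on $K_X$. By (\ref{quot}), the function $\re\int\phi\,\dd\lambda_X$ has non-negative Laplacian for every polynomial $\phi$. Replacing $\phi$ by $-\phi$ and $\pm\ii\phi$, we find that $\int\phi\,\dd\lambda_X$ is harmonic as a distribution. In particular $\Delta M_j=\Delta(XM_j)=0$, and so $4\bar\partial M_j=\Delta(XM_j)-X\Delta M_j=0$.

In the remaining case there is a largest $k$ with $F_k\not\equiv-\infty$. Then $K_X$ has exactly $k$ points for almost every $X$, and (\ref{quot}) holds with no error term for all $m$. We take $\lambda_X=\lambda_{k,X}$, let $m\to\infty$ with $k$ fixed, and conclude in the same way.
\hfill$\Box$

\vskip 3mm

We identify $M_j$ with its holomorphic representative. By Lemma \ref{bounds} it has at worst poles at $0$ and $\infty$, so it is a Laurent polynomial in $X$.

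By Runge's theorem, the function equal to $1$ on $\Delta_+$ and to $0$ on $\Delta_-$ is a uniform limit of polynomials in $q=p/x$. So for large $|x|$, the mass $\lambda_{x^2}(K^+(x))$ agrees almost everywhere with a holomorphic function of $x$. This function is real, and hence constant. Replacing $x$ by $-x$ interchanges the clusters, so each cluster has mass $1/2$. Now define
\[
	Q(X,p)=p^2-2M_1p+2M_1^2-M_2 .
\]
Let $y_\pm$ and $v_\pm$ be the means of $p$ and of $(p-y_\pm)^2$ over the two clusters. Then
\[
	Q=(p-y_+)(p-y_-)-\tfrac12(v_++v_-).
\]
By Lemma \ref{bounds}, $|Q|=O(|x|\cdot|x|^{-1-4\kappa})=O(|X|^{-2\kappa})$ on $K_X$ for almost all large $X$. The same lemma gives $|Q|=O(|X|^{-2\kappa})$ on $K_X$ as $X\to0$. Therefore
\[
	\Psi(X)=\max_{p\in K_X}\log\left|X^{2\kappa}Q(X,p)\right|
\]
is subharmonic and bounded above on $\C^*$. It is thus a constant, possibly $-\infty$.

If $\Psi\equiv-\infty$, then our trajectory lies on the algebraic curve $Q=0$. Otherwise choose $X_0\ne X_*$ and a point of $K_{X_0}$ at which the maximum is attained. Along the trajectory through this point, $|X^{2\kappa}Q|$ has a local maximum, so $X^{2\kappa}Q$ is constant. Hence
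\[
	\tilde Q:=\dot Q+2\kappa\{2+(n-1)p\}Q,
\]
which is a polynomial in $p$, $X$ and $1/X$, vanishes on that trajectory. If $\tilde Q\not\equiv0$, the trajectory is algebraic. If $\tilde Q\equiv0$, then the curve $Q=0$ is invariant, and it contains non-constant trajectories with $X\ne0$. In each case we have contradicted Corollary \ref{nocurve}. This establishes the next result.

\begin{theorem}
\label{reach}
Under the conditions (\ref{hyp}), every leaf on which $X$ is not constant has turning points with $|X|$ arbitrarily large.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{dense}.}
Let $L$ be a leaf on which $X$ is not constant. By Theorems \ref{reach} and \ref{local}, its closure $\overline L$ contains all turning points with $|s|>R$. Every other leaf on which $X$ is not constant passes through one of these points, again by Theorem \ref{reach}. Since $\overline L$ is a union of leaves, it contains all such leaves. Their union is dense in $\C^3$, so $\overline L=\C^3$.
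\hfill$\Box$

\section{Indices less than one}
\label{sec:small}

For $n>1$, Theorem \ref{second} is a consequence of Theorem \ref{main}. So let $d=3$ and $0<n<1$. In this section we put $t=\log\xi$, $p=\dot\theta/\theta$ and $X=\xi^2\theta^{n-1}$. Then $\ddot\theta+\dot\theta+\e^{2t}\theta^n=0$ and
\begin{equation}
\label{plane3}
	\dot X=X\{2+(n-1)p\},\qquad\dot p=-p-p^2-X .
\end{equation}
With $\alpha=2/(1-n)$, the function $v=\e^{-\alpha t}\theta$ satisfies
\begin{equation}
\label{veq}
	\ddot v+(2\alpha+1)\dot v+\alpha(\alpha+1)v+v^n=0,
\end{equation}
and the power solutions are those with $v$ constant. Since $|v^n|\le1+|v|$, Gronwall's inequality shows that $1+|v|+|\dot v|$ grows by a factor of at most $\e^{CL}$ along a path of length $L$.

\begin{lemma}
\label{sing}
Suppose that a solution can be continued along a line segment up to, but not including, its end point $t_1$. Put $\tau=t-t_1$. Then either $\theta=\tau\Phi(\tau,\tau^{n+1})$ or $\theta=\tau^\alpha\Phi(\tau)$, where $\Phi$ is holomorphic and non-zero at the origin. In the first case, the derivative of $\Phi$ in its second argument is non-zero at the origin.
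\end{lemma}

\noindent{\bf Proof.}
By the growth estimate, $\theta$ and $\dot\theta$ have finite limits at $t_1$. The limit of $\theta$ must be $0$, so $X\to\infty$. If $\dot\theta\to a\ne0$, then $\theta/\tau$ solves the equation
\[
	\Phi(\tau,\chi)=a\frac{1-\e^{-\tau}}\tau-\chi\int_0^1\frac{1-\e^{-(1-b)\tau}}{\tau}\,\e^{2(t_1+b\tau)}\,b^n\,\Phi(b\tau,b^{n+1}\chi)^n\,\dd b
\]
restricted to $\chi=\tau^{n+1}$. The right side is a contraction near the constant $a$, both on holomorphic functions on a small polydisc and on continuous functions on the end of the segment. This gives the first form, with $\Phi_\chi(0,0)=-\e^{2t_1}a^n/\{(n+1)(n+2)\}$.

Now suppose that $\dot\theta\to0$. With $x^2=X$, $w=1/x$ and $q=p/x$, the system (\ref{plane3}) gives
\[
	w\frac{\dd q}{\dd w}=\frac{2+(n+1)q^2+4qw}{(n-1)q+2w}.
\]
The right side vanishes at $(0,c)$, where $c^2=-2/(n+1)$, and its $q$-derivative there is $2(n+1)/(n-1)<0$. By the theorem of Briot and Bouquet (see \cite{Hi}), there is a holomorphic solution $q(w)$ with $q(0)=c$. So $p=y_\pm:=\pm xq(\pm1/x)$ are trajectories. The sum $S=y_++y_-$ is a function of $X$ that is holomorphic at infinity, and $y_+y_-=O(X)$.

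For any solution with $|X|$ large, (\ref{plane3}) gives
\[
	\frac{\dd}{\dd t}(p-y_\pm)=-\Big\{1+p+y_\pm+(n-1)X\frac{\dd y_\pm}{\dd X}\Big\}(p-y_\pm).
\]
Hence $E=\theta^2(p-y_+)(p-y_-)$ satisfies
\[
	\dot E=-\{2+S+(n-1)XS'(X)\}E,
\]
where the coefficient is bounded. On the other hand, $E=\dot\theta^2-S\theta\dot\theta+O(|\theta|^{n+1})\to0$ at $t_1$. So $E\equiv0$, and we may choose the sign of $x$ so that $p=y_+$. Then $\dot w=-w-(n-1)q(w)/2$. It follows that $w$ is holomorphic at $t_1$, with a simple zero. Since $\theta$ is a branch of $(\e^tw)^\alpha$, it has the second form.
\hfill$\Box$

\vskip 3mm

Fix a solution that is not a power solution, and consider all germs of $\theta$ obtained from it by continuation in the $t$-plane. Let $\mathcal Z$ be the set of all end points $t_1$ as in Lemma \ref{sing}. By that lemma, each $t_1$ is the unique nearest obstruction to the continuation of some germ centred at a point with rational coordinates. There are countably many such germs, by the Poincar\'e-Volterra theorem, so $\mathcal Z$ is countable.

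Any two points outside $\mathcal Z$ can be joined by a polygonal path that avoids $\mathcal Z$ and is at most twice as long as the distance between them. Every germ continues along such a path. Hence the number $N$ of germs at $t\notin\mathcal Z$ is independent of $t$.

Suppose that $N$ is infinite. On a segment avoiding $\mathcal Z$, two different branches agree at only finitely many points. So $\theta$ takes infinitely many values at all but countably many points of the segment, and the theorem holds. It remains to show that $N$ cannot be finite. We assume that it is.

If $n$ is irrational, each expansion in Lemma \ref{sing} has infinitely many branches about $t_1$, so $\mathcal Z$ is empty. Then $v$ is an entire function of exponential type with no zeros, that is, $v=\e^{a_0+a_1t}$. Equation (\ref{veq}) forces $v$ to be constant, which is a contradiction.

So let $n$ be rational, with denominator $h$. Near a point outside $\mathcal Z$, the $N$ branches are analytic and non-zero on a common disc, so $\mathcal Z$ is closed. The elementary symmetric functions of the branches of $v$ are holomorphic outside $\mathcal Z$ and are $O(\e^{C|t|})$. A closed countable set is removable, so they are entire functions of exponential type. Since $v$ is not constant, they are not all bounded. Hence some branch has $|v(t_0)|>1$ at some point $t_0$. After moving $t_0$ slightly, we may assume that the horizontal ray to the left of $t_0$ avoids $\mathcal Z$.

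On this ray put $A=\theta+\dot\theta$ and $B=-\e^t\dot\theta$. Then
\[
	\theta=A+B\e^{-t},\qquad\dot A=-\e^{2t}\theta^n,\qquad\dot B=\e^{3t}\theta^n .
\]
We have $|\dot A|+|\dot B|\le C|\e^t|(1+|A|+|B|)$, so $A$ and $B$ have limits $A_0$ and $B_0$ as $\re t\to-\infty$. As $\re t$ decreases, the quantity $\Lambda=|A|+|B\e^{-t}|\ge|\theta|$ decreases at a rate of at most $2|\e^{2t}|\Lambda^n$. Therefore
\[
	\Lambda^{1-n}\ge|\e^{2t_0}|\left\{|v(t_0)|^{1-n}-(1-n)\right\}>0
\]
along the whole ray. If $B_0=0$, then $B=O(|\e^{(3-n)t}|)$, and this lower bound shows that $A_0\ne0$. So either
\[
	\xi\theta=B_0+A_0\xi-\int_0^\xi(\xi-\eta)\,\eta^{1-n}\{\eta\theta(\eta)\}^n\,\dd\eta,\qquad B_0\ne0,
\]
or
\[
	\theta=A_0-\int_0^\xi\Big(\eta-\frac{\eta^2}\xi\Big)\theta(\eta)^n\,\dd\eta,\qquad A_0\ne0 .
\]
In both cases, iteration shows that $\xi\theta$ is a holomorphic function of $\xi^{1/h}$ near $0$.

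This branch of $\theta$ has period $2\pi\ii h$ in a left half-plane. Translation by $2\pi\ii h$ therefore maps one germ of the solution to another, and so it permutes all the germs. The elementary symmetric functions of the branches of $\theta$ are thus periodic entire functions of exponential type. They are Laurent polynomials in $\e^{t/h}$, and $\theta$ is an algebraic function of $\xi$. So are $X$ and $p$. Hence (\ref{plane3}) has an invariant algebraic curve $f=0$ other than $X=0$.

Write $f=f_0(p)+Xf_1(p)+\cdots$, where $f_0\not\equiv0$. As in Corollary \ref{nocurve}, we have $\dot f=(k_0+k_1p)f$. The terms independent of $X$ show that $f_0$ is a constant multiple of $p^i(p+1)^j$, for some integers $i,j\ge0$, and that $k_0+k_1p=-i(p+1)-jp$. The terms linear in $X$ give
\[
	\frac{\dd}{\dd p}\left\{\frac{(p+1)^{3-n}f_1}{p^2f_0}\right\}
	=-\frac{(p+1)^{2-n}}{p^3}\left(\frac ip+\frac j{p+1}\right).
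\]
The left side has no residue at $p=0$. The residue of the right side is $n(1-n)\{(2-n)i+3j\}/6$. Since $0<n<1$, we must have $i=j=0$, and so $\dot f=0$. But the equilibrium $(0,-1)$ of (\ref{plane3}) has the positive eigenvalues $3-n$ and $1$, so all nearby solutions tend to it as $t\to-\infty$. Then $f$ is constant, which is absurd. Thus $N$ is infinite, and Theorem \ref{second} is proved.

\section{Conclusion}

For real $n>1$ and in every dimension, the Lane-Emden equation either has a first integral or has the property that each solution, apart from the power solutions, is densely branched. Within this family, a single non-power solution that is not densely branched is enough to detect integrability. In three dimensions, a finitely many-valued non-power solution exists only for the indices $0$, $1$ and $5$. For $0<n<1$ we have shown only that the branching is infinite, and only when $d=3$. Whether it is dense remains open.

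\end{document}
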